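# A short proof of the type I blow-up rate for the subcritical heat equation with a potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng and Zheng proved that solutions of $u_t=\Delta u+V(x)|u|^{p-1}u$, of arbitrary sign, blow up at most at the rate $(T-t)^{-1/(p-1)}$. They assume that $p$ is Sobolev subcritical, that the domain is bounded, smooth and convex, and that $V$ is $C^1$ and bounded away from zero. We give a short elementary proof. It uses an energy with a wide polynomial weight in place of the Giga–Kohn energy, and one estimate applied at two scales in place of the usual bootstrap. The proof needs no convexity or smoothness of the domain and no regularity of $V$.

## 1. Introduction

Consider the problem

$$
u_t=\Delta u+V(x)|u|^{p-1}u\ \text{ in }\Omega\times(0,T),\qquad u=0\ \text{ on }\partial\Omega\times(0,T),\qquad u(\cdot,0)=u_0\in L^\infty(\Omega), \tag{1}
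$$

where $\Omega\subset\mathbb R^N$, $N\ge1$ and $p>1$. Put

$$
\beta=\frac1{p-1},\qquad \sigma=\frac{p+1}{p-1}-\frac N2 .
$$

The subcriticality condition $(N-2)p<N+2$ says exactly that $\sigma>0$.

**Theorem.** *Let $p>1$ and $(N-2)p<N+2$. Let $\Omega$ be a bounded open set, and let $V$ be measurable with $0<\lambda\le V\le\Lambda$. Let $u$ solve (1) on $[0,T)$, where $T<\infty$ and $T^\beta\|u_0\|_\infty\le A$ for some $A>0$. Then*

$$
\|u(t)\|_\infty\le C\,(T-t)^{-\beta}\qquad\text{for all }0<t<T, \tag{2}
$$

*where $C$ depends only on $N,p,\lambda,\Lambda$ and $A$.*

### Previous results

For $V\equiv1$ and convex domains, Giga and Kohn [GK] proved (2) for subcritical $p$ when either $u\ge0$ or $(3N-4)p<3N+8$. Giga, Matsui and Sasayama [GMS1, GMS2] covered sign-changing solutions in the full subcritical range. They localized Quittner's bootstrap [Q1], which combines maximal regularity with the interpolation theorem of Cazenave and Lions [CL].

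Still for $V\equiv1$, convexity was removed for $u\ge0$ by Quittner's Liouville theorem [Q2]. For sign-changing solutions it was removed by Miura, Takahashi and Zhanpeisov [MTZ], in uniformly $C^{2+\alpha}$ domains. They control the boundary term in the Giga–Kohn formula by the method of Blatt and Struwe [BS], and then run the bootstrap.

For variable $V$, Cheng and Zheng [CZ, Theorem 1.1] proved (2) when $N\ge3$, $\Omega$ is bounded, smooth and convex, and $V\in C^1(\overline\Omega)$. Their constant depends on $N,p,\lambda,A,\Omega$ and $\|V\|_{C^1}$. The Giga–Kohn energy need not be monotone in this setting. They bound it using a Pohozaev identity and two inductions over an infinite family of moment energies. They then introduce local energies and appeal to the bootstrap of [GMS1, GMS2].

To my knowledge, all previous proofs of (2) for general sign-changing solutions in the full subcritical range use this bootstrap, even when $V\equiv1$. See [Q3, §1.1] and [MTZ] for the history.

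### What is new

The Theorem contains [CZ, Theorem 1.1], including the dependence of the constant. It also allows arbitrary bounded open sets and measurable potentials, and its constant is independent of $\Omega$. The main contribution is the proof, which rests on two observations.

1. **No monotonicity formula is needed.** Since $\sigma>0$, the scaling factor in a localized energy produces a damping term. If the weight is wide enough, this term absorbs the localization error. We work in the original variables and test the equation only with weighted multiples of $u$ and $u_t$. Hence neither $\nabla V$ nor a boundary integral appears.

2. **No bootstrap is needed.** The energy inequality gives one space-time estimate, valid at all scales. At a large scale it says that a high peak of $u$ changes slowly. At a smaller scale it says that such a peak cannot last. Comparing the two gives (2).

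The argument uses no maximal regularity, Sobolev embedding, compactness or Liouville theorem.

Several ingredients are classical. Weighted energies centred at a space-time point come from [GK]. So does the idea of bounding them below by a blow-up argument in the style of Levine [L]. The smallness of the rescaled time derivative for subcritical $p$ was used for positive solutions by Giga [G] and in [GK]. Varying the centre to obtain Morrey-type bounds is familiar from the supercritical theory [BS, S].

## 2. Preliminaries

Below, $c$ and $C$ denote positive constants depending only on $N,p,\lambda,\Lambda,A$. Unmarked integrals are over $\Omega$ with respect to $x$.

A solution means the usual mild solution: it is bounded on $\Omega\times[0,T']$ for each $T'<T$ and satisfies Duhamel's formula. We use two basic facts of the local theory.

First, the Dirichlet heat kernel lies between $0$ and the Gaussian kernel $G_\eta(x)=(4\pi\eta)^{-N/2}e^{-|x|^2/4\eta}$. So for $a\in\Omega$ and $0\le t<t+\eta<T$,

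$$
|u(a,t+\eta)|\le\int G_\eta(x-a)\,|u(x,t)|\,dx+\Lambda\int_t^{t+\eta}\|u(t')\|_\infty^p\,dt' . \tag{3}
$$

Second, $u\in C^1((0,T);H^1_0(\Omega))$, and

$$
\int u_t v+\int\nabla u\cdot\nabla v=\int V|u|^{p-1}u\,v\qquad\text{for all }v\in H_0^1(\Omega). \tag{4}
$$

This requires no smoothness of $\Omega$ or $V$. Indeed, if $B$ is a positive self-adjoint operator on a Hilbert space $X$ and $f:X\to X$ is Lipschitz, then mild solutions of $u'+Bu=f(u)$ are strong solutions for $t>0$ and are $C^1$ with values in $D(B^{1/2})$ [H, §3.3 and Theorem 3.5.2]. Apply this to the Dirichlet Laplacian on $L^2(\Omega)$, after truncating the nonlinearity outside the range of $u$ on $[0,T']$.

The rescaling $u\mapsto \ell^{2\beta}u(\ell x,\ell^2t)$ replaces $\Omega$, $V$, $T$ by $\Omega/\ell$, $V(\ell\,\cdot)$, $T/\ell^2$. It preserves the hypotheses of the Theorem, with the same $\lambda,\Lambda,A$, and it preserves (2).

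Finally, put $\delta=\frac14\min\{1,\ A\Lambda^{-1}(2A)^{-p}\}$. Then

$$
\|u(t)\|_\infty\le 2A\,T^{-\beta}\qquad\text{for }0\le t\le2\delta T. \tag{5}
$$

To see this, rescale to $T=1$. By (3), $\|u(t)\|_\infty\le A+\Lambda\int_0^t\|u\|_\infty^p\,dt'$. The right side is continuous in $t$ and cannot reach $2A$ by time $2\delta$.

## 3. A damped energy inequality

Define the constants

$$
\theta=\frac12+\frac1{p+1}<1,\qquad \kappa=\frac{1-\theta}2,\qquad \gamma=\min\{1,\kappa\sigma\},\qquad \varepsilon=\frac\gamma N .
$$

Fix $a\in\Omega$ and $b\in(0,T]$. For $0<t<b$ set

$$
\tau=b-t,\qquad q=\frac{\varepsilon^2|x-a|^2}{\tau},\qquad \Phi=\frac{\tau^\sigma}{(1+q)^{N}},\qquad \Psi=-\tau\Phi_t=\Big(\sigma+\frac{Nq}{1+q}\Big)\Phi .
$$

Since $\sqrt\tau\,|\nabla q|=2\varepsilon\sqrt q\le\varepsilon(1+q)$, these weights satisfy

$$
\sqrt\tau\,|\nabla\Phi|\le\gamma\Phi,\qquad \sigma\Phi\le\Psi\le C\Phi,\qquad \sqrt\tau\,|\nabla\Psi|\le C\Phi,\qquad \int\Phi\le C\tau^{\frac{p+1}{p-1}} . \tag{6}
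$$

Write

$$
e=\frac{|\nabla u|^2}2-\frac{V|u|^{p+1}}{p+1},\qquad g=|\nabla u|^2+V|u|^{p+1},
$$

and define the energy and the dissipation by

$$
E(t)=\int e\,\Phi,\qquad D(t)=\int(\tau u_t^2+g)\,\Phi .
$$

**Lemma 1.** *For $0<t<b$,*

$$
-CD^\theta\le E\le D\qquad\text{and}\qquad \tau E'\le C-cD . \tag{7}
$$

*Proof.* We first show that, in weighted integrals, $e$ equals $\kappa g$ up to a lower-order error. Let $h$ be $\Phi$ or $\Psi$. Taking $v=uh$ in (4) gives

$$
\int\big(V|u|^{p+1}-|\nabla u|^2\big)h=\int u\,(u_t h+\nabla u\cdot\nabla h). \tag{8}
$$

By Hölder's inequality, (6) and $V\ge\lambda$,

$$
\frac1\tau\int u^2\Phi\le\frac1\tau\Big(\int\Phi\Big)^{\frac{p-1}{p+1}}\Big(\int|u|^{p+1}\Phi\Big)^{\frac2{p+1}}\le CD^{\frac2{p+1}} .
$$

By Cauchy–Schwarz and (6), the right side of (8) is therefore bounded in absolute value by

$$
C\Big(\frac1\tau\int u^2\Phi\Big)^{1/2}D^{1/2}\le CD^\theta .
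$$

Since $e=\kappa g-\frac\theta2\big(V|u|^{p+1}-|\nabla u|^2\big)$, we obtain

$$
\int e\,h\ \ge\ \kappa\int g\,h-CD^\theta . \tag{9}
$$

The choice $h=\Phi$ gives $E\ge-CD^\theta$. The bound $E\le D$ is clear.

Next, differentiate $E$ and use (4) with $v=u_t\Phi$:

$$
\tau E'=-\int\tau u_t^2\,\Phi-\int e\,\Psi-\tau\int u_t\,\nabla u\cdot\nabla\Phi . \tag{10}
$$

By (9) with $h=\Psi\ge\sigma\Phi$, the first two terms on the right add up to at most $-\gamma D+CD^\theta$. By (6), the last term is at most

$$
\gamma\int\sqrt\tau\,|u_t|\,|\nabla u|\,\Phi\le\frac\gamma2D .
$$

Hence $\tau E'\le-\frac\gamma2D+CD^\theta\le C-\frac\gamma4D$, because $\theta<1$. ∎

**Lemma 2.** *Let $a\in\Omega$, $t_0\ge\delta T$ and $0<R\le(T-t_0)/2$. Then*

$$
\int_{t_0}^{t_0+R}\!\!\int\Big(u_t^2+\frac{|u|^{p+1}}R\Big)\Big(1+\frac{|x-a|^2}R\Big)^{-N}dx\,dt\le CR^{-\sigma}. \tag{11}
$$

*Proof.* The statement is invariant under rescaling, so assume $T=1$. Take $b=t_0+2R\in(\delta,1]$ in Lemma 1. Use the time variable $s=-\log\tau$, so that $dE/ds=\tau E'$ and $s\to\infty$ as $t\to b$. We claim that $|E|\le C$ for $\delta\le t<b$.

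*Upper bound.* For $t\in[\delta/2,\delta]$ we have $|u|\le2A$ by (5), and $\int\Phi\le C\tau\le C$ by (6). Using $\Phi_t\le0$, (8) and (6), we get

$$
\frac12\frac d{dt}\int u^2\Phi\le\int uu_t\Phi\le-\frac12\int|\nabla u|^2\Phi+\int\Big(\frac{u^2}{2\tau}+V|u|^{p+1}\Big)\Phi\le-E+C .
$$

Integration gives $\int_{\delta/2}^\delta E\,dt\le C$, so $E\le C$ at some time in $[\delta/2,\delta]$. By (7), $dE/ds\le C-cE$. Hence $E\le C$ at all later times.

*Lower bound.* By (7), wherever $y=-E$ is positive it satisfies

$$
\frac{dy}{ds}\ge c_0\,y^{1/\theta}-C_0
$$

for suitable constants $c_0,C_0>0$. Suppose $y>(2C_0/c_0)^\theta$ at some time. From then on $y$ increases and $dy/ds\ge\frac12c_0y^{1/\theta}$. Since $1/\theta>1$, $y$ becomes infinite at a finite value of $s$. This is impossible, as $E$ is continuous on $(0,b)$. Thus $E\ge-C$, and the claim is proved.

The interval $t_0\le t\le t_0+R$ has length $\log2$ in the variable $s$. Integrating the last inequality of (7) over it gives

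$$
c\int_{t_0}^{t_0+R}D\,\frac{dt}\tau\le E(t_0)-E(t_0+R)+C\log2\le C .
$$

On this interval $R\le\tau\le2R$. Since $\varepsilon\le1$, we also have $\Phi\ge R^\sigma(1+|x-a|^2/R)^{-N}$ there. This yields (11). ∎

## 4. Proof of the Theorem

Fix $t_*\in(0,T)$ and let $M$ be the supremum of $|u|$ over $\Omega\times(0,t_*]$. We show that $(T-t_*)^\beta M\le C$. We may assume $M>0$ and, after rescaling, $M=1$. It then suffices to prove that $T-t_*\le C$.

Let $\eta=1/(4\Lambda)$. We may assume that $2AT^{-\beta}<\frac34$ and $\delta T>\eta$, since otherwise $T\le C$.

Choose $(a,t_1)\in\Omega\times(0,t_*]$ with $|u(a,t_1)|\ge\frac34$. By (5), $t_1>2\delta T$. Put

$$
t_0=t_1-\eta>\delta T,\qquad L=\frac{T-t_0}2,\qquad d\mu=G_\eta(x-a)\,dx\ \text{ on }\Omega .
$$

Since $|u|\le1$ up to time $t_1$, inequality (3) gives

$$
\int|u(x,t_0)|\,d\mu\ge\frac34-\Lambda\eta=\frac12 . \tag{12}
$$

We have $\mu(\Omega)\le1$. Also $G_\eta(x-a)\le C(1+|x-a|^2/R)^{-N}$ for all $R\ge1$, with $C$ independent of $R$. Suppose $1\le R\le L$. Applying Lemma 2 at the two scales $R$ and $L$, we find

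$$
\frac1R\int_{t_0}^{t_0+R}\!\!\int|u|^{p+1}\,d\mu\,dt\le CR^{-\sigma},\qquad \int_{t_0}^{t_0+L}\!\!\int u_t^2\,d\mu\,dt\le CL^{-\sigma}. \tag{13}
$$

By the fundamental theorem of calculus, for almost every $x$,

$$
|u(x,t_0)|\le\frac1R\int_{t_0}^{t_0+R}|u(x,t)|\,dt+\int_{t_0}^{t_0+R}|u_t(x,t)|\,dt .
$$

Integrate this against $\mu$ and use (12), Hölder's inequality and (13). The result is

$$
\frac12\le C_1R^{-\sigma/(p+1)}+C_1R^{1/2}L^{-\sigma/2}\qquad\text{whenever }1\le R\le L, \tag{14}
$$

where $C_1$ depends only on $N,p,\lambda,\Lambda,A$.

Let $R_0=\max\{1,(4C_1)^{(p+1)/\sigma}\}$. If $L\ge R_0$, take $R=R_0$ in (14). The first term on the right is then at most $\frac14$, so $L^\sigma\le16C_1^2R_0$. In every case,

$$
T-t_*\le2L\le2\max\big\{R_0,\ (16C_1^2R_0)^{1/\sigma}\big\}.
$$

This proves the Theorem. ∎

**Remark (unbounded domains).** Boundedness of $\Omega$ was used only to justify (8), (10) and the differentiation of the weighted integrals. Suppose instead that $V\equiv1$ and that $\Omega$ is $\mathbb R^N$ or any uniformly $C^{2+\alpha}$ domain. Then $u,\nabla u,\nabla^2u,u_t$ are bounded and continuous on $\overline\Omega\times[T_1,T_2]$ whenever $0<T_1<T_2<T$ (see [MTZ, §2]). The weights and their first derivatives are integrable in $x$. So (8) follows by integration by parts, and (10) follows by integrating by parts in the difference quotients of $E$. The rest of the proof is unchanged. It therefore also gives the type I estimate of [GMS1] and the main theorem of [MTZ].

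## References

[BS] S. Blatt, M. Struwe, *Boundary regularity for the supercritical Lane–Emden heat flow*, Calc. Var. Partial Differential Equations 54 (2015), 2269–2284.

[CL] T. Cazenave, P.-L. Lions, *Solutions globales d'équations de la chaleur semi linéaires*, Comm. Partial Differential Equations 9 (1984), 955–978.

[CZ] T. Cheng, G.-F. Zheng, *Some blow-up problems for a semilinear parabolic equation with a potential*, arXiv:0705.1828 (2007).

[G] Y. Giga, *A bound for global solutions of semilinear heat equations*, Comm. Math. Phys. 103 (1986), 415–421.

[GK] Y. Giga, R. V. Kohn, *Characterizing blowup using similarity variables*, Indiana Univ. Math. J. 36 (1987), 1–40.

[GMS1] Y. Giga, S. Matsui, S. Sasayama, *Blow up rate for semilinear heat equations with subcritical nonlinearity*, Indiana Univ. Math. J. 53 (2004), 483–514.

[GMS2] Y. Giga, S. Matsui, S. Sasayama, *On blow-up rate for sign-changing solutions in a convex domain*, Math. Methods Appl. Sci. 27 (2004), 1771–1782.

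[H] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.

[L] H. A. Levine, *Some nonexistence and instability theorems for solutions of formally parabolic equations of the form $Pu_t=-Au+\mathcal F(u)$*, Arch. Rational Mech. Anal. 51 (1973), 371–386.

[MTZ] H. Miura, J. Takahashi, E. Zhanpeisov, *Blow-up rate for the subcritical semilinear heat equation in non-convex domains*, arXiv:2510.17229 (2025).

[Q1] P. Quittner, *A priori bounds for global solutions of a semilinear parabolic problem*, Acta Math. Univ. Comenianae 68 (1999), 195–203.

[Q2] P. Quittner, *Optimal Liouville theorems for superlinear parabolic problems*, Duke Math. J. 170 (2021), 1113–1136.

[Q3] P. Quittner, *A priori estimates of solutions to local and nonlocal superlinear parabolic problems*, arXiv:2412.05855 (2024).

[S] Ph. Souplet, *Morrey spaces and classification of global solutions for a supercritical semilinear heat equation in $\mathbb R^n$*, arXiv:1604.01667 (2016).
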